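\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Quadratic $G$-BSDEs with unbounded terminal conditions:\\ sharp integrability with and without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much integrability makes a scalar quadratic backward stochastic differential equation driven by $G$-Brownian motion ($G$-BSDE) well posed. Without any convexity, existence and uniqueness hold when the exponential moments of the data satisfy Carleman's condition. This condition is optimal. In particular, the classical BSDE with generator $z|z|/2$ can have a continuum of solutions with exponential moments of every order, and the corresponding $G$-BSDE can have no such solution. For convex or concave generators, exponential moments above an explicit threshold suffice, and the thresholds cannot be lowered. None of the results requires uniform continuity of the generator in $(t,\omega)$.
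\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

This paper concerns the scalar backward stochastic differential equation driven by Peng's $G$-Brownian motion \cite{Peng},
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s-(K_T-K_t),\qquad t\in[0,T].
\end{equation}
Here $K$ is a non-increasing $G$-martingale, and the generator is quadratic in the sense that
\begin{equation}\label{lip}
|f(t,y,z)-f(t,y',z')|\le\lambda|y-y'|+\gamma(1+|z|+|z'|)|z-z'|.
\end{equation}
We ask how heavy the tails of $\xi$ may be if \eqref{bsde} is to have exactly one solution.

When $G$ is linear, $K$ vanishes and \eqref{bsde} is a classical BSDE. Kobylanski \cite{Ko} solved it for bounded $\xi$, and Briand and Hu \cite{BH06} proved existence under an exponential moment. For generators that are convex or concave in $z$, uniqueness was obtained in \cite{BH08} under exponential moments of all orders, and by Delbaen, Hu and Richou \cite{DHR11} for any order above a critical one. The critical order was treated in \cite{DHR15} for strongly convex generators, and the merely convex case was left open there.

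Uniqueness results for non-convex generators and unbounded $\xi$ have relied on additional structure. Richou \cite{Ri} and Briand and Richou \cite{BR} consider data that are regular functionals of a forward diffusion. Fan, Hu and Tang \cite{FHT20,FHT26} and Wang, Zhang and Fan \cite{WZF} cover certain perturbations of convex generators. To our knowledge, it has remained undecided whether \eqref{lip} and exponential moments of all orders imply uniqueness.

For nonlinear $G$, Lipschitz equations were solved by Hu, Ji, Peng and Song \cite{HJPS}. Hu, Lin and Soumana Hima \cite{HLS} treated quadratic equations with bounded data. They assume that $f$ is uniformly continuous in $(t,\omega)$ with a modulus independent of $(y,z)$, and they leave the weakening of this hypothesis to future work. It excludes even $f=a(t)|z|^2$ with non-constant $a$, and it is still imposed in recent work such as \cite{LLZ}. The result closest to ours is due to Hu, Tang and Wang \cite[Theorem 3.9]{HTW}. They prove well-posedness under \eqref{lip} and three further hypotheses: the same uniform continuity, convexity or concavity in $z$, and exponential moments of all orders.

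Our main result, Theorem \ref{main}, removes the first hypothesis and finds the sharp trade-off between the other two. To describe it, let $f$ be independent of $y$ with $f(t,0)=0$. Put $\mu=\kappa\tilde\sigma^2$, where $\tilde\sigma^{-2}$ is the lower variance of $B$ and $\kappa/2$ is the quadratic coefficient of $f$ specified in Section 3. Then \eqref{bsde} is well posed in each of the following cases:
\[
\begin{array}{ll}
f\text{ arbitrary:}&\sum_{n\ge1}\hE\big[e^{n\mu|\xi|}\big]^{-1/n}=\infty;\\[5pt]
f\text{ convex:}&\hE\big[e^{p_+\xi^+}+e^{p_-\xi^-}\big]<\infty\ \text{ with }p_+>\mu,\ p_->0;\\[5pt]
f\text{ concave:}&\hE\big[e^{p_+\xi^+}+e^{p_-\xi^-}\big]<\infty\ \text{ with }p_\pm>0,\ 1/p_++1/p_-<1/\mu.
\end{array}
\]
The first line is Carleman's condition from the moment problem. As far as we know, its sufficiency is new even for classical BSDEs.

All three conditions are sharp. For the generator $z|z|/2$, every bound on the moments that violates Carleman's condition admits a counterexample (Theorem \ref{sharp1}). Uniqueness fails if $G$ is linear, and existence fails if it is not. Thus convexity cannot simply be deleted from \cite{BH08} or \cite{HTW}. In the convex case uniqueness can fail at $p_+=\mu$, which answers the question of \cite{DHR15} in the negative (Theorem \ref{sharp2}). In the concave case the theorem fails when $1/p_++1/p_->1/\mu$ and $G$ is nonlinear (Theorem \ref{sharp3}). We do not settle the concave case with equality, nor existence at $p_+=\mu$ for convex $f$ and nonlinear $G$.

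The proof rests on a quantitative comparison lemma under a single probability measure, which replaces the $\theta$-method of \cite{BH08,HTW}. Without convexity, we linearize the difference of two solutions and control the resulting change of measure by a Lyapunov function of their midpoint and their accumulated quadratic variation. With convexity, we use the subgradient change of measure of \cite{DHR11} and improve their entropy bound to a moment of order greater than one. A pasting argument in the spirit of \cite{STZ} takes care of $K$. To dispense with uniform continuity, we show that a smoothed minimum of solutions with widely separated truncation levels is almost a supersolution.

Section 2 collects the facts we need on $G$-expectation. Section 3 contains the a priori estimates and the comparison lemma, and Section 4 proves well-posedness. The counterexamples are given in Section 5. Two auxiliary lemmas are proved in the Appendix.

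\section{The $G$-expectation framework}

We use the notation of \cite{HTW,Peng}. Thus $B$ is the canonical process on $\Omega=C_0^d([0,T])$, with natural filtration $(\cF_t)$, and $L_{ip}(\Omega)$ is the space of bounded Lipschitz cylinder functions. The $G$-expectation and its conditional versions are $\hE$ and $\hE_t$. The spaces $L_G^p$, $M_G^p$, $H_G^p$ and $S_G^p$ are the usual completions for the norms whose $p$-th powers are
\[
\hE[|X|^p],\qquad \hE\Big[\int_0^T|X_t|^pdt\Big],\qquad \hE\Big[\Big(\int_0^T|X_t|^2dt\Big)^{p/2}\Big],\qquad \hE[(X^*)^p],
\]
where $X^*=\sup_t|X_t|$.

Let $\cP$ be the set of all probabilities dominated by $\hE$ on $L_{ip}(\Omega)$. By \cite{DHP}, $\hE[X]=\sup_{P\in\cP}E^P[X]$ on $L_G^1$. This formula extends $\hE$ to Borel functions, and $c(F)=\sup_{P\in\cP}P(F)$ is the associated capacity. We assume that $G$ is non-degenerate. Then under each $P\in\cP$ the process $B$ is a martingale with
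\[
d\langle B\rangle_t=a_t\,dt,\qquad \tilde\sigma^{-2}I_d\le a_t\le\bar\sigma^2I_d .
\]
We write $|z|_t^2=\langle a_tz,z\rangle$, so that $|z|^2\le\tilde\sigma^2|z|_t^2$. Stochastic calculus under a fixed $P$ is carried out in the usual augmentation of $(\cF_t)$.

We use the following facts from \cite{DHP,HP,Peng}.
\begin{description}
\item[(F1)] $C_b(\Omega)\subset L_G^1$, and $P\mapsto E^P[X]$ is weakly continuous on $\cP$ for $X\in L_G^1$. If $X_n\in L_G^1$ and $X_n\downarrow0$ quasi-surely (q.s.), then $\hE[X_n]\downarrow0$.
\item[(F2)] If $X\in L_G^1$ and $\eta\in M_G^p$, then $\hE\big[|X|\one_{\{|X|>n\}}+\int_0^T|\eta_t|^p\one_{\{|\eta_t|>n\}}dt\big]\to0$.
\item[(F3)] Let $\cP(t,P)=\{P'\in\cP:P'=P\text{ on }\cF_t\}$. For $X\in L_G^1$ and $P\in\cP$,
\[
\hE_t[X]=\esssup_{P'\in\cP(t,P)}E^{P'}[X\mid\cF_t]\qquad P\text{-a.s.}
\]
\end{description}

A \emph{solution} of \eqref{bsde} is a triple satisfying the equation q.s., with $Y\in S_G^2$, $Z\in H_G^2$, and $K$ a non-increasing $G$-martingale such that $K_0=0$ and $K_T\in L_G^1$. The only existence result for $G$-BSDEs that we use is the following.

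\begin{theorem}[{\cite[Theorem 5.3]{HLS}}]\label{hls}
Let $\xi\in L_{ip}(\Omega)$. Let $f$ be progressively measurable and satisfy \eqref{lip}, with $f(\cdot,0,0)$ bounded. If $f$ is uniformly continuous in $(t,\omega)$ with a modulus independent of $(y,z)$, then \eqref{bsde} has a solution with bounded $Y$.
\end{theorem}

The paper \cite{HLS} is written for $d=1$ and treats $dt$-generators in a remark. We quote its result in the form in which it is used in \cite{HTW}.

The next lemma, proved in the Appendix, makes $K$ negligible after a stopping time.

\begin{lemma}\label{paste}
Let $K$ be a non-increasing $G$-martingale, $P\in\cP$ and $\eta>0$. Let $\rho\le T$ be a stopping time with finitely many values. Then there is $P'\in\cP$ with $P'=P$ on $\cF_\rho$ and $E^{P'}[K_\rho-K_T]\le\eta$.
\end{lemma}

\section{A priori estimates and comparison}

Fix constants $\lambda,c_0\ge0$ and $\gamma,\kappa>0$, and a nonnegative process $\alpha\in M_G^1$. Of the following assumptions, (A1) is always in force, while (A2) and (A3) are alternatives.
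\begin{description}
\item[(A1)] $\xi\in L_G^1$. The generator is progressively measurable and satisfies \eqref{lip} and $|f(t,0,0)|\le\alpha_t$. For each $(y,z)$, $f(\cdot,y,z)\in M_G^1$.
\item[(A2)] Either $f$ is convex in $z$ for all $(t,\omega,y)$, or it is concave in $z$ for all $(t,\omega,y)$. Moreover,
\[
|f(t,y,z)-f(t,y,0)|\le c_0+\frac\kappa2|z|^2 .
\]
\item[(A3)] For all $(t,\omega,y)$ and almost every $z$,
\[
\big|\langle z,\nabla_zf(t,y,z)\rangle-f(t,y,z)+f(t,y,0)\big|\le c_0(1+|z|)+\frac\kappa2|z|^2 .
\]
\end{description}

\begin{remark}\label{const}{\upshape
Assumption (A3) only fixes a constant. Indeed, \eqref{lip} gives $|\nabla_zf|\le\gamma(1+2|z|)$ and
\begin{equation}\label{growth}
|f(t,y,z)-f(t,y,0)|\le\gamma|z|+\gamma|z|^2\le\frac\gamma2+\frac{3\gamma}2|z|^2,
\end{equation}
so (A3) always holds with $\kappa=6\gamma$ and $c_0=2\gamma$. If $\nabla_zf$ is $\kappa$-Lipschitz in $z$, then (A3) holds with this $\kappa$.

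If $f$ is convex in $z$, then $f(t,y,z)-f(t,y,0)\ge-\gamma|z|\ge-\frac{\gamma^2}{2\kappa_1}-\frac{\kappa_1}2|z|^2$ for every $\kappa_1>0$. The symmetric upper bound holds if $f$ is concave.
}\end{remark}

We set $\mu=\kappa\tilde\sigma^2$ and
\[
A_t=\int_0^te^{\lambda s}\alpha_s\,ds,\qquad \zeta_\pm=e^{\lambda T}\xi^\pm+A_T,\qquad \Gamma_\pm(Y)=\sup_t\big(e^{\lambda t}Y_t^\pm+A_t\big),
\]
together with $\zeta=\zeta_+\vee\zeta_-$ and $\Gamma(Y)=\Gamma_+(Y)\vee\Gamma_-(Y)$. The notation $dX\ge dX'$ means that $X-X'$ is non-decreasing. Constants $C$ may change from line to line. They depend only on $G$, $T$ and the constants in the hypotheses.

We begin with a tail version of the exponential estimate of \cite{BH06,FHT20} and \cite[Lemma 3.4]{HTW}. It loses nothing in the exponent.

\begin{lemma}\label{tail}
Let $(Y,Z,K)$ be a solution and fix a sign $\pm$. Suppose that $\pm(f(t,y,z)-f(t,y,0))\le c_1+\frac{\kappa_1}2|z|^2$ with $\kappa_1>0$. Let $p\ge\kappa_1\tilde\sigma^2$, and suppose that $\hE[e^{p'\Gamma_\pm(Y)}]<\infty$ for some $p'>p$. Then
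\[
c\big(\Gamma_\pm(Y)>x\big)\le\exp\{p(c_1Te^{\lambda T}-x)\}\,\hE[e^{p\zeta_\pm}],\qquad x\ge0.
\]
\end{lemma}

\begin{proof}
Let $S_t=e^{\lambda t}Y_t^\pm+A_t+c_1te^{\lambda T}$ and $X=e^{pS}$. Under every $P\in\cP$, Tanaka's formula gives
\[
dS_t\ge e^{\lambda t}\one_{\{\pm Y_t>0\}}\Big(-\frac{\kappa_1}2|Z_t|^2dt\pm Z_tdB_t\Big)+e^{\lambda T}dK_t .
\]
Since $p\ge\kappa_1\tilde\sigma^2$, the process $X-pe^{\lambda T}\int X\,dK$ is a local submartingale.

Fix $P$ and a finite grid in $[0,T]$. Let $\rho$ be the first grid time at which $S>x$, with $\rho=T$ if there is none. Take $P'$ from Lemma \ref{paste} and stop at $\inf\{t\ge\rho:X_t\ge n\}\wedge T$. We obtain
\[
e^{px}P(S_\rho>x)\le E^{P'}[X_\rho]\le\hE[X_T]+\hE[X^*\one_{\{X^*\ge n\}}]+pe^{\lambda T}n\eta .
\]
Let $\eta\to0$ and then $n\to\infty$. The middle term vanishes because $p'>p$. It remains to refine the grid and take the supremum over $P$.
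\end{proof}

If $\zeta$ is bounded and $Y^*$ has exponential moments of all orders, we may use \eqref{growth} and let $p\to\infty$. This gives
\begin{equation}\label{sup}
\Gamma(Y)\le\|\zeta\|_\infty+\tfrac12\gamma Te^{\lambda T}\qquad\text{q.s.}
\end{equation}

\begin{lemma}\label{zk}
Let $(Y,Z,K)$ be a solution, and suppose that $f(t,y,z)-f(t,y,0)\ge-c_1-\frac{\kappa_1}2|z|^2$ with $\kappa_1>0$. Put $\Theta=(1+\Gamma(Y))\exp\{\kappa_1\tilde\sigma^2(\Gamma_+(Y)+\Gamma_-(Y))\}$. Then for each $r\ge1$,
\[
\hE\Big[\Big(\int_0^T|Z_t|^2dt\Big)^r+|K_T|^r\Big]\le C_r\,\hE[\Theta^r].
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $p=\kappa_1\tilde\sigma^2$, $\phi(x)=e^{px}-1-px$ and $X_t=\max_{s\le t}Y_s-Y_t$. Then $0\le X\le\Gamma_+(Y)+\Gamma_-(Y)$ and $dX\ge f\,dt-Z\,dB$. Since $\phi'\ge0$ and $\phi''-p\phi'=p^2$ on $[0,\infty)$,
\[
d\phi(X_t)\ge\frac{p^2}2|Z_t|_t^2dt-\phi'(X_t)(\alpha_t+\lambda|Y_t|+c_1)dt-\phi'(X_t)Z_tdB_t .
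\]
By localization, $E^P[\int_\tau^T|Z_t|^2dt\mid\cF_\tau]\le CE^P[\Theta\mid\cF_\tau]$ for every $P\in\cP$ and every stopping time $\tau$. The Garsia--Neveu lemma \cite[VI.99]{DM} turns this into $\|\int_0^T|Z_t|^2dt\|_{L^r(P)}\le Cr\|\Theta\|_{L^r(P)}$. The bound on $K_T$ follows from \eqref{bsde}, \eqref{growth} and the BDG inequality.
\end{proof}

The following linearization is the only place where (A3) is used. It is proved in the Appendix.

\begin{lemma}\label{lin}
Assume (A3). There is a measurable function $b=b(t,\omega,y,z^1,z^2)\in\mathbb R^d$, progressive in $(t,\omega)$, such that, with $\bar z=(z^1+z^2)/2$ and $\ell=1+|z^1|+|z^2|$,
\begin{gather*}
f(t,y,z^1)-f(t,y,z^2)=\langle b,z^1-z^2\rangle,\qquad |b|\le C\ell,\\
\Big|\langle b,\bar z\rangle-\frac{f(t,y,z^1)+f(t,y,z^2)}2+f(t,y,0)\Big|\le\frac\kappa2|\bar z|^2+C\ell(1+|z^1-z^2|).
\end{gather*}
\end{lemma}

We now compare an approximate subsolution with an approximate supersolution. Fix $P\in\cP$ and a stopping time $\rho\le T$. Let $Y^1,Y^2$ be continuous adapted processes such that, on $[\rho,T]$,
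\begin{equation}\label{pair}
\begin{aligned}
dY^1_t&=-f(t,Y^1_t,Z^1_t)dt+Z^1_tdB_t-dI_t+dR^1_t,\\
dY^2_t&=-f(t,Y^2_t,Z^2_t)dt+Z^2_tdB_t+dI_t-dR^2_t.
\end{aligned}
\end{equation}
Here $\int_\rho^T|Z^i_t|^2dt<\infty$ a.s., the processes $I,R^1,R^2$ are continuous, adapted and non-decreasing, and $I_\rho=0$. Put
\[
\Delta=(Y^1_T-Y^2_T)^++I_T,\qquad\Gamma=\Gamma(Y^1)\vee\Gamma(Y^2).
\]
We consider two conditions on the pair.
\begin{description}
\item[(C1)] Assumption (A3) holds, and $P(e^{\mu\Gamma}\ge uM_n)\le u^{-n}$ for all $u>1$ and $n\ge1$, where $(M_n)$ is a positive non-decreasing sequence with $\sum1/M_n=\infty$.
\item[(C2)] Assumption (A2) holds, and $E^P[e^{p\Gamma_\circ}+e^{p_0\Gamma}]\le M$ for constants $p>\mu$, $p_0>0$ and $M$. Here $\Gamma_\circ=\Gamma_+(Y^1)$ in the convex case and $\Gamma_\circ=\Gamma_-(Y^2)$ in the concave case.
\end{description}
By Remark \ref{const}, (C1) holds with $\kappa=6\gamma$ and constant $M_n$ whenever $\Gamma$ is bounded.

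\begin{lemma}\label{comp}
Assume (C1) or (C2). For each $\varepsilon>0$ there is $\delta>0$ such that
\[
P(\Delta\ge\delta)\le\delta\quad\Longrightarrow\quad P(Y^1_\rho-Y^2_\rho\ge\varepsilon)\le\varepsilon .
\]
The number $\delta$ depends only on $\varepsilon,G,T,\lambda,\gamma,\kappa,c_0$ and on $(M_n)$, respectively $(p,p_0,M)$.
\end{lemma}

\begin{proof}
In each case we choose a process $q$ and a stopping time $\tau\ge\rho$ such that $\int_\rho^\tau|q_t|^2dt$ is bounded. Let $L$ be the stochastic exponential of $\int_\rho^\cdot a_t^{-1}q_t\,dB_t$, and let $dQ=L_\tau\,dP$. Then $Q=P$ on $\cF_\rho$, and $dB^Q=dB-q\,dt$ defines a $Q$-martingale on $[\rho,\tau]$. We write $dX\succeq dX'$ if $X-X'$ is a local $Q$-submartingale on $[\rho,\tau]$. The parameters $u>1$, $n_1>1$ and $\delta\in(0,1)$ are chosen last, and no constant $C$ depends on them. Steps 1--3 treat (C1), and Steps 4--5 treat (C2).

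\medskip\noindent{\bf 1. The change of measure.}
Let $\bar Y=(Y^1+Y^2)/2$, $R=R^1+R^2$, $\mu_t=\mu e^{\lambda t}$, and
\begin{gather*}
D_t=\mu_t(Y^1_t-Y^2_t),\qquad U_t=\mu_t(Z^1_t-Z^2_t),\qquad V_t=\tfrac12\mu_t(Z^1_t+Z^2_t),\\
S_t=\mu_t|\bar Y_t|+\mu A_t,\qquad N_t=1+\int_\rho^t\big(|U_s|_s^2+|V_s|_s^2\big)ds .
\end{gather*}
Note that $S+|D|/2\le\mu\Gamma$. With $b$ from Lemma \ref{lin}, take
\[
q_t=b(t,\bar Y_t,Z^1_t,Z^2_t)+a_tU_t .
\]
There is a constant $C_1$ with $\int_\rho^t\langle a_s^{-1}q_s,q_s\rangle ds\le C_1N_t$. Hence
\begin{equation}\label{L2}
E^P[L_{\tau'}^2]\le e^{C_1n}\quad\text{for every stopping time $\tau'\ge\rho$ with }N_{\tau'}\le n .
\end{equation}

For $k\ge0$ and real $n\in[2^k,2^{k+1})$, define $h(n)=uM_{2^k}$. Let $\tau$ be the infimum of the times $t\ge\rho$ at which one of the following holds:
\[
D_t\le0,\qquad e^{S_t+D_t/2}>h(N_t),\qquad N_t=n_1,\qquad I_t=\delta,\qquad t=T .
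\]
If the second condition determines $\tau$, then the event $F=\{e^{S_\tau+D_\tau/2}\ge h(N_\tau)\}$ occurs, by right-continuity of $h(N)$. Split $F$ according to the dyadic interval containing $N_\tau$. On the $k$-th piece, $L_\tau$ is unchanged if we also stop when $N$ reaches $2^{k+1}$. The Cauchy--Schwarz inequality, \eqref{L2} and (C1) therefore give
\begin{equation}\label{tube}
Q(F)\le\sum_{k\ge0}e^{C_12^k}P\big(e^{\mu\Gamma}\ge uM_{2^k}\big)^{1/2}\le\sum_{k\ge0}\big(e^{C_1}u^{-1/2}\big)^{2^k}.
\end{equation}

On $[\rho,\tau)$ we have $D>0$, so $\mu_t(f(t,Y^1,Z^1)-f(t,Y^2,Z^2))\le\lambda D+\langle b,U\rangle$. Consequently
\[
dD\ge|U|_t^2dt+U\,dB^Q+\mu\,dR-C\,dI .
\]
For $g(x)=1-e^{-x/4}$, It\^o's formula yields
\begin{equation}\label{gD}
dg(D)\succeq e^{-D/4}\Big(\frac7{32}|U|_t^2dt+\frac\mu4\,dR\Big)-C\,dI .
\end{equation}

Next apply Tanaka's formula to $|\bar Y|$, with $\sgn(0)=-1$. The process $I$ cancels in $\bar Y$. Replacing $Y^i$ by $\bar Y$ in the generator changes the drift of $S$ by at most $\lambda D/2$. We also have
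\[
\sgn(\bar Y)\big(\lambda\bar Y-f(t,\bar Y,0)\big)\ge-\alpha_t,\qquad \frac{\kappa\mu_t}2\Big|\frac{Z^1+Z^2}2\Big|^2\le\frac12|V|_t^2 .
\]
The last inequality of Lemma \ref{lin} now gives
\begin{equation}\label{dS}
dS\ge-\tfrac12|V|_t^2dt-C\big(1+D+|V|+|U||V|+|U|^2\big)dt-C\,dR+\sgn(\bar Y)V\,dB^Q,
\end{equation}
and $d\langle S\rangle=|V|_t^2dt$.

\medskip\noindent{\bf 2. The Lyapunov function.}
For $n\in[2^k,2^{k+1})$ let $\psi(n)=h(n)^{-1/2}\sin^2(2^{-k}\pi n)$, and put $\Psi(n)=\int_1^n\psi^2$. The function $\psi$ is $C^1$, with $\psi^2\le1/h$ and $|\psi'(n)|\le2\pi n^{-1}h(n)^{-1/2}$. By Cauchy condensation,
\begin{equation}\label{Psi}
\Psi(\infty)=\frac3{8u}\sum_{k\ge0}\frac{2^k}{M_{2^k}}=\infty .
\end{equation}
Define
\[
w(n,s)=\psi(n)^2(e^s-s)+\psi(n)^3e^{3s/2},\qquad x_t=\psi(N_t)^2e^{S_t}.
\]
On $[\rho,\tau)$ we have $e^S\le h(N)e^{-D/2}$, so $\psi(N)^2\le x\le e^{-D/2}\le1$. At the point $(N_t,S_t)$ this gives
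\[
0\le w\le2,\qquad0\le w_s\le3x,\qquad w_{ss}-w_s=\psi^2+\tfrac34x^{3/2},\qquad|w_n|\le Cx^{1/2}N^{-1}.
\]
By \eqref{dS} and It\^o's formula,
\begin{align*}
dw(N,S)\succeq{}&\big(\tfrac12\psi(N)^2+\tfrac38x^{3/2}\big)|V|_t^2dt-Cx\big(1+D+|V|+|U||V|+|U|^2\big)dt\\
&-Cx\,dR-Cx^{1/2}N^{-1}\big(|U|_t^2+|V|_t^2\big)dt .
\end{align*}
The three negative terms containing $V$ are absorbed by Young's inequality:
\begin{gather*}
Cx|V|\le\tfrac18x^{3/2}|V|_t^2+C',\qquad Cx|U||V|\le\tfrac18x^{3/2}|V|_t^2+C'x^{1/2}|U|^2,\\
Cx^{1/2}N^{-1}\le\tfrac18x^{3/2}+C'N^{-3/2}.
\end{gather*}
Moreover, $x(1+D)\le2$ and $\psi(N)^2\le x\le x^{1/2}\le e^{-D/4}$. Writing $|V|_t^2dt=dN-|U|_t^2dt$, we arrive at
\[
dw(N,S)\succeq\tfrac12\,d\Psi(N)-CN^{-3/2}dN-C\,dt-Ce^{-D/4}\big(|U|_t^2dt+dR\big).
\]
Adding a large multiple of \eqref{gD} removes the last term. The stochastic integrals are martingales, because $N_\tau\le n_1$. Since $w$ and $g(D)$ are bounded, $I_\tau\le1$ and $\int_1^\infty n^{-3/2}dn<\infty$, we conclude that
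\begin{equation}\label{clock}
E^Q[\Psi(N_\tau)]\le C .
\end{equation}

\medskip\noindent{\bf 3. Conclusion under (C1).}
Suppose that $P(\Delta\ge\delta)\le\delta$. Outside $F\cup\{N_\tau=n_1\}\cup\{\Delta\ge\delta\}$ we have $D_\tau\le C\delta$. Also, $\tau=\rho$ on $\{D_\rho\le0\}$. Hence \eqref{gD}, \eqref{clock} and \eqref{L2} give
\[
E^P[g(D_\rho^+)]\le E^Q[g(D_\tau^+)]+C\delta\le C\delta+Q(F)+\frac C{\Psi(n_1)}+e^{C_1n_1/2}\sqrt\delta .
\]
To make the right side as small as we like, choose first $u$ by \eqref{tube}, then $n_1$ by \eqref{Psi}, and then $\delta$. Markov's inequality finishes this case.

\medskip\noindent{\bf 4. The change of measure under (C2).}
Replacing $(Y^1,Y^2,f)$ by $(-Y^2,-Y^1,-f(t,-y,-z))$ if necessary, we assume that $f$ is convex. It suffices to prove the claim with $T$ replaced by $\rho'=(\rho+\theta)\wedge T$ in the definition of $\Delta$, for some $\theta>0$ depending only on the constants. Indeed, that statement can be iterated finitely often along the times $(\rho+j\theta)\wedge T$.

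Let $q_t$ be the subgradient of $f(t,Y^1_t,\cdot)$ at $Z^1_t$ of least norm. It is progressive, and $|q|\le\gamma(1+2|Z^1|)$. In this step and the next, put
\begin{gather*}
D_t=e^{\lambda t}(Y^1_t-Y^2_t),\qquad H_t=1+\frac12\int_\rho^t\langle a_s^{-1}q_s,q_s\rangle ds,\\
S_t=Y^1_t+I_t+\int_\rho^t(\alpha_s+\lambda|Y^1_s|+c_0)ds .
\end{gather*}
Let $\tau$ be the first $t\ge\rho$ at which $D_t\le0$, $H_t=n_1$, $I_t=\delta$ or $t=\rho'$. The subgradient inequality at the point $q/\kappa$, together with (A2), shows that
\[
\langle q,Z^1\rangle-f(t,Y^1,Z^1)\ge\frac{|q|^2}{2\kappa}-\alpha_t-\lambda|Y^1|-c_0 .
\]
Using also the subgradient inequality at $Z^2$, we get
\begin{equation}\label{cvx}
dS\succeq\mu^{-1}dH,\qquad dD\succeq-C\,dI .
\end{equation}

On $[\rho,\tau]$ we have $S\le\Gamma_+(Y^1)+\lambda\theta\Gamma+C$ and $|S|+|D|\le C(1+\Gamma)$. Fix $p_1\in(\mu,p)$. By (C2) and H\"older's inequality, we can fix $\theta,p_2>0$ so small that
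\[
W=\max\{p_1S,\ p_2(|S|+|D|)\}\quad\text{satisfies}\quad E^P\Big[\sup_{[\rho,\tau]}e^W\Big]\le C .
\]
Let $\Xi_0=\sup_{[\rho,\tau]}(W-\log L)^+$. At the first time at which $W-\log L\ge x$, we have $L\le e^{W-x}$. Hence $Q(\Xi_0>x)\le Ce^{-x}$ for $x>0$.

Now $\log L=H-1+m$, where $m$ is a $Q$-martingale with $\langle m\rangle=2(H-1)$. Put $\Xi=\Xi_0+\sup_{[\rho,\tau]}|m|$. With norms taken under $Q$, Doob's inequality gives
\begin{equation}\label{W}
W\le H+\Xi\ \text{ on }[\rho,\tau],\qquad\|\Xi\|_2\le C\|H_\tau\|_1^{1/2}.
\end{equation}

\medskip\noindent{\bf 5. Conclusion under (C2).}
Since $p_1>\mu$, we can fix $k\in(1,2]$ with
\[
\frac1{k\mu}>\frac1{p_1}+\frac{k-1}{kp_2}.
\]
By \eqref{cvx}, $d(H^{k-1}S)\succeq\mu^{-1}H^{k-1}dH+(k-1)SH^{k-2}dH$. All the processes involved are dominated by a multiple of $1+\Gamma$, which is $Q$-integrable because $L_\tau\in L^2(P)$. Taking expectations and using \eqref{W}, we find
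\begin{align*}
\frac{\|H_\tau\|_k^k-1}{k\mu}&\le E^Q\Big[H_\tau^{k-1}S_\tau-S_\rho+(k-1)\int_\rho^\tau|S|H^{k-2}dH\Big]\\
&\le\Big(\frac1{p_1}+\frac{k-1}{kp_2}\Big)\|H_\tau\|_k^k+CE^Q[H_\tau^{k-1}\Xi]+C .
\end{align*}
By H\"older's inequality and \eqref{W}, $E^Q[H_\tau^{k-1}\Xi]\le C\|H_\tau\|_k^{k-1/2}$. Therefore $\|H_\tau\|_k\le C$, and then $\|D_\tau\|_k\le C$ by \eqref{W}.

Suppose that $P(\Delta\ge\delta)\le\delta$. Then $Q(\Delta\ge\delta)\le e^{n_1}\sqrt\delta$, and $Q(H_\tau=n_1)\le C/n_1$. Outside these two events $D_\tau\le C\delta$. By \eqref{cvx},
\[
E^P[D_\rho^+]\le E^Q[D_\tau^+]+C\delta\le C\delta+C\big(n_1^{-1}+e^{n_1}\sqrt\delta\big)^{1-1/k}.
\]
Choose first $n_1$ and then $\delta$.
\end{proof}

We now transfer the comparison to the $G$-expectation.

\begin{lemma}\label{gcomp}
Let $Y^1,Y^2,J$ be continuous adapted processes, with $J$ non-decreasing and $J_0=0$. Let $K$ be a continuous non-increasing $G$-martingale. Suppose that under every $P\in\cP$
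\begin{align*}
dY^1&\ge-f(t,Y^1,Z^1)dt+Z^1dB+dK-dJ,\\
dY^2&\le-f(t,Y^2,Z^2)dt+Z^2dB+dJ,
\end{align*}
and that (C1) or (C2) holds uniformly in $P$. With $\delta$ as in Lemma \ref{comp},
\[
\hE\big[(Y^1_T-Y^2_T)^++J_T\big]<\delta^2\quad\Longrightarrow\quad c\Big(\sup_t(Y^1_t-Y^2_t)>\varepsilon\Big)\le\varepsilon .
\]
In particular, if $J=0$ and $Y^1_T\le Y^2_T$, then $Y^1\le Y^2$ q.s.
\end{lemma}

\begin{proof}
Fix $P$ and a finite grid. Let $\rho$ be the first grid time at which $Y^1-Y^2>\varepsilon$, with $\rho=T$ if there is none. Then \eqref{pair} holds with $I_t=J_t-J_\rho+K_\rho-K_t$. Lemma \ref{paste} provides $P'\in\cP$, equal to $P$ on $\cF_\rho$, with $E^{P'}[\Delta]\le\delta^2$. Lemma \ref{comp} under $P'$ gives $P(Y^1_\rho-Y^2_\rho>\varepsilon)\le\varepsilon$. Now refine the grid.
\end{proof}

\begin{remark}\label{local}{\upshape
Lemmas \ref{tail} and \ref{gcomp} hold equally on a subinterval $[t_0,T]$. There one may also replace $\cP$ by $\cP(t_0,P)$, since Lemma \ref{paste} with $\rho\ge t_0$ does not lead out of this set.
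}\end{remark}

\begin{lemma}\label{limit}
Let $(\xi,f)$ and $(\xi^n,f^n)$, $n\ge1$, satisfy (A1) with the same $\lambda,\gamma,\alpha$. Let $(Y^n,Z^n,K^n)$ be a solution for $(\xi^n,f^n)$. Assume that
\begin{description}
\item[(i)] $\sup_n\hE\big[e^{p_0\Gamma(Y^n)}+(\int_0^T|Z^n_t|^2dt)^r+|K^n_T|^r\big]<\infty$ for some $p_0>0$ and $r>1$;
\item[(ii)] $(Y^n-Y^m)^*\to0$ in capacity as $n,m\to\infty$;
\item[(iii)] $\hE\big[|\xi^n-\xi|+\int_0^T|f^n-f|(t,y_t,z_t)dt\big]\to0$ for all $(y,z)\in S_G^2\times H_G^2$.
\end{description}
Then $(Y^n,Z^n,K^n_T)$ converges in $S_G^2\times H_G^2\times L_G^1$, and the limit comes from a solution for $(\xi,f)$.
\end{lemma}

\begin{proof}
By (i) and (ii), $Y^n$ converges to some $Y$ in every $S_G^p$. By (i), the variables $\Lambda_n=\int_0^T|f^n(t,Y^n_t,Z^n_t)|dt+|K^n_T|$ have bounded $r$-th moments. It\^o's formula gives
\[
\hE\Big[\int_0^T|Z^n_t-Z^m_t|^2dt\Big]\le C\,\hE\big[((Y^n-Y^m)^*)^2+(Y^n-Y^m)^*(\Lambda_n+\Lambda_m)\big].
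\]
The right side tends to $0$ by H\"older's inequality, so $Z^n\to Z$ in $H_G^2$. By \eqref{lip} and (iii),
\[
\hE\Big[\int_0^T|f^n(t,Y^n_t,Z^n_t)-f(t,Y_t,Z_t)|dt\Big]\to0 .
\]
Define $K$ by \eqref{bsde} and $K_0=0$. Then $\hE[(K^n-K)^*]\to0$, so $K$ is a non-increasing $G$-martingale.
\end{proof}

\section{Well-posedness of quadratic $G$-BSDEs}

We first remove the uniform continuity assumption for bounded data.

\begin{theorem}\label{bdd}
Assume (A1), with $\xi$ and $\alpha$ bounded. Then \eqref{bsde} has exactly one solution with bounded $Y$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{gcomp}. We prove existence in three steps.

Let $R_0=\|\zeta\|_\infty+\gamma Te^{\lambda T}$. By \eqref{sup}, every bounded solution satisfies $|Y|\le R_0$, even if $\gamma$ is doubled in (A1). Let $\pi_r$ denote the projection onto the closed ball of radius $r$. We may replace $f(t,y,z)$ by $f(t,\pi_{R_0}y,z)$, and we do so.

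With $\vartheta(r)=r+r^2$, define for integers $N\ge1$
\[
f^N(t,y,z)=f(t,y,\pi_Nz)-\gamma\big(\vartheta(|z|)-\vartheta(|z|\wedge N)\big).
\]
This generator satisfies (A1) with $2\gamma$ in place of $\gamma$. For $z,z'$ on the same ray from the origin, \eqref{lip} reads $|f(t,y,z)-f(t,y,z')|\le\gamma|\vartheta(|z|)-\vartheta(|z'|)|$. Hence
\begin{equation}\label{fN}
f^N\le f^{N+1}\le f,\qquad f-f^N\le4\gamma|z|^2\one_{\{|z|>N\}} .
\end{equation}

\medskip\noindent{\bf 1. The truncated equations.}
Fix $N$. On the compact set $\{|y|\le R_0,\ |z|\le N\}$, the functions $f(t,\omega,\cdot)$ are bounded by some $C_N$ and are $C_N$-Lipschitz. For $j\ge1$ choose a finite $1/j$-net $(x_i)$ of this set. Choose adapted processes $\eta^i$, bounded by $C_N$ and uniformly continuous in $(t,\omega)$, such that
\[
\sum_i\hE\Big[\int_0^T|\eta^i_t-f(t,x_i)|dt\Big]\le\frac1j .
\]
They are obtained by truncating step processes with coefficients in $L_{ip}$ and smoothing the time indicators from inside. In the definition of $f^N$, replace $f(t,y,\pi_Nz)$ by
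\[
\min_i\big\{\eta^i_t+C_N|(\pi_{R_0}y,\pi_Nz)-x_i|\big\}.
\]
This changes $f^N$ by at most $2C_N/j+\sum_i|\eta^i_t-f(t,x_i)|$, uniformly in $(y,z)$. The new generators satisfy (A1) with constants independent of $j$ and with constant $\alpha$.

Take also uniformly bounded $\xi^j\in L_{ip}(\Omega)$ converging to $\xi$ in $L_G^1$. Theorem \ref{hls} solves the resulting equations. The solutions are uniformly bounded by \eqref{sup}, and Lemmas \ref{zk} and \ref{gcomp} give hypotheses (i) and (ii) of Lemma \ref{limit}. Letting $j\to\infty$, we obtain a bounded solution $(Y^N,Z^N,K^N)$ for $(\xi,f^N)$. It satisfies $|Y^N|\le R_0$, and $Y^N\le Y^{N+1}$ by \eqref{fN} and Lemma \ref{gcomp}.

\medskip\noindent{\bf 2. An approximate supersolution.}
Let $\theta\ge1\vee68\gamma\tilde\sigma^2$ and $\theta_t=\theta e^{\lambda t}$. Fix an integer $m\ge\theta e^{2R_0\theta_T}$. Put $N_1=1$. Using (F2), choose successively $N_{j+1}\ge4N_j$ so large that, with $(y^j,z^j)=(Y^{N_j},Z^{N_j})$,
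\[
\beta_t:=\sum_{j=1}^m|z^j_t|^2\one_{\{4|z^j_t|>N_{j+1}\}}\quad\text{satisfies}\quad\hE\Big[\int_0^T\beta_tdt\Big]\le\frac1\theta .
\]
Define
\begin{gather*}
\tilde Y=-\frac1{\theta_t}\log\Big(\frac1m\sum_{j=1}^me^{-\theta_ty^j}\Big),\qquad w_j=\frac1me^{-\theta_t(y^j-\tilde Y)},\\
\tilde Z=\sum_jw_jz^j,\qquad v=\sum_jw_j|z^j-\tilde Z|^2 .
\end{gather*}
Then $y^1\le\tilde Y\le y^m$, $\tilde Y_T=\xi$, $\sum_jw_j=1$ and $w_j\le1/\theta$. Since $xe^{-\theta x}\le1/\theta$, we also have $\sum_jw_j(y^j-\tilde Y)^+\le1/\theta$. It\^o's formula and $dK^{N_j}\le0$ give
\begin{equation}\label{soft}
d\tilde Y\le\sum_jw_j\big[\lambda(y^j-\tilde Y)-f^{N_j}(t,y^j,z^j)\big]dt-\frac\theta{2\tilde\sigma^2}\,v\,dt+\tilde Z\,dB .
\end{equation}

We claim that
\begin{equation}\label{spike}
\sum_jw_j|z^j|^2\one_{\{|z^j|>N_j\}}\le\beta+4v+\frac4\theta|\tilde Z|^2 .
\end{equation}
The indices with $4|z^j|>N_{j+1}$ contribute at most $\beta$. Those with $|z^j-\tilde Z|\ge|z^j|/2$ contribute at most $4v$. Any other index in the sum satisfies
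\[
\tfrac12N_j<\tfrac12|z^j|<|\tilde Z|<\tfrac32|z^j|<\tfrac12N_{j+1}.
\]
There is at most one such index, and it contributes at most $4|\tilde Z|^2/\theta$. This proves \eqref{spike}.

By \eqref{lip}, \eqref{fN} and \eqref{spike}, the drift in \eqref{soft} is at most
\[
-f(t,\tilde Y,\tilde Z)+\frac{2\lambda}\theta+\gamma(1+2|\tilde Z|)\sqrt v+\Big(17\gamma-\frac\theta{2\tilde\sigma^2}\Big)v+4\gamma\beta+\frac{16\gamma}\theta|\tilde Z|^2 .
\]
The coefficient of $v$ is at most $-\theta/(4\tilde\sigma^2)$. Maximizing over $v$, we get
\[
d\tilde Y\le-f(t,\tilde Y,\tilde Z)dt+\tilde Z\,dB+dJ,\qquad J_t=C\int_0^t\Big(\frac{1+|\tilde Z_s|^2}\theta+\beta_s\Big)ds,
\]
with $C$ independent of $\theta$. In particular, $d\tilde Y\le C(1+\beta+|\tilde Z|^2)dt+\tilde Z\,dB$. Since $|\tilde Y|\le R_0$, It\^o's formula for $e^{-p\tilde Y}$ with a large fixed $p$ gives $\hE[\int_0^T|\tilde Z_t|^2dt]\le C$. Thus $\hE[J_T]\le C/\theta$.

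\medskip\noindent{\bf 3. The convergence.}
Since $f^N\le f$, Lemma \ref{gcomp} applies to the pair $(Y^N,\tilde Y)$ for every $N$. Given $\varepsilon>0$, take $\theta$ so large that $\hE[J_T]<\delta^2$. For $N'\ge N_m$ we have $\tilde Y\le Y^{N'}$. Hence
\[
c\big((Y^N-Y^{N'})^*>\varepsilon\big)\le\varepsilon\qquad\text{for all }N\ge N'\ge N_m .
\]
This is hypothesis (ii) of Lemma \ref{limit}. Hypothesis (i) follows from Lemma \ref{zk}, and (iii) from \eqref{fN} and (F2). The limit is the required solution.
\end{proof}

We can now state the main result. Recall that $\mu=\kappa\tilde\sigma^2$.

\begin{theorem}\label{main}
Assume (A1).
\begin{description}
\item[(i)] Suppose that (A3) holds and that
\begin{equation}\label{carleman}
\sum_{n\ge1}\hE\big[e^{n\mu\zeta}\big]^{-1/n}=\infty .
\end{equation}
Then \eqref{bsde} has exactly one solution for which $Y^*$ has exponential moments of all orders.
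\item[(ii)] Suppose that (A2) holds and that $\hE[e^{p_+\zeta_+}+e^{p_-\zeta_-}]<\infty$, where $p_\pm>0$ and
\[
p_+>\mu\quad\text{in the convex case},\qquad\frac1{p_+}+\frac1{p_-}<\frac1\mu\quad\text{in the concave case}.
\]
Then \eqref{bsde} has a solution with $\hE[e^{p\Gamma_\pm(Y)}]<\infty$ for all $p<p_\pm$. It is the only solution such that
\begin{equation}\label{class}
\hE\big[e^{p\Gamma_\circ(Y)}+e^{p_0\Gamma(Y)}\big]<\infty\quad\text{for some $p>\mu$ and $p_0>0$},
\end{equation}
where $\Gamma_\circ=\Gamma_+$ in the convex case and $\Gamma_\circ=\Gamma_-$ in the concave case.
\end{description}
In either case, if $\zeta$ has exponential moments of all orders, then $e^{|Y|}\in S_G^p$, $Z\in H_G^p$ and $K_T\in L_G^p$ for all $p\ge1$.
\end{theorem}

\begin{proof}
We truncate the data as in \cite{HTW}. Let $f_0(t)=f(t,0,0)$, $\xi^m=\pi_m\xi$ and $f^m=f-f_0+\pi_mf_0$. The assumptions hold for $(\xi^m,f^m)$ with the same constants and the same $\alpha$. Theorem \ref{bdd} gives solutions $(Y^m,Z^m,K^m)$ with $Y^m$ bounded.

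\medskip\noindent{\bf 1. Uniform estimates in case (i).}
The numbers $\hE[e^{n\mu\zeta}]^{1/n}$ are non-decreasing in $n$, so \eqref{carleman} forces all of them to be finite. Fix $n_0$ with $n_0\mu\ge3\gamma\tilde\sigma^2$. By \eqref{growth} and Lemma \ref{tail} with $p=n\mu$,
\begin{equation}\label{tails}
c\big(e^{\mu\Gamma(Y^m)}>x\big)\le2(C/x)^n\,\hE[e^{n\mu\zeta}],\qquad n\ge n_0,\ x\ge1 .
\end{equation}
Hence every pair $(Y^m,Y^{m'})$ satisfies (C1) uniformly in $P$. We may take $M_n=8C\,\hE[e^{n\mu\zeta}]^{1/n}$ for $n\ge n_0$, and $M_n=M_{n_0}$ for $n<n_0$. Moreover, all exponential moments of $\Gamma(Y^m)$ are bounded in $m$. By Lemma \ref{zk}, hypothesis (i) of Lemma \ref{limit} holds for every $r$.

\medskip\noindent{\bf 2. Uniform estimates in case (ii).}
Since $A_T\le\zeta_\pm$, we have $\hE[e^{p_\pm\Gamma_\pm(Y^m)}]<\infty$. In the convex case, apply Lemma \ref{tail} with $\kappa_1=\kappa$ for the sign $+$, and with small $\kappa_1$ for the sign $-$ (Remark \ref{const}). In the concave case $p_->\mu$, and we exchange the signs. Integrating the tail bounds gives
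\[
\sup_m\hE\big[e^{p\Gamma_\pm(Y^m)}\big]<\infty\qquad\text{for all }p<p_\pm .
\]
Thus every pair $(Y^m,Y^{m'})$ satisfies (C2), with the same constants.

In the convex case, Lemma \ref{zk} with small $\kappa_1$ gives hypothesis (i) of Lemma \ref{limit} for every $r$. In the concave case we take $\kappa_1=\kappa$ and $r>1$ with $r\mu(1/p_++1/p_-)<1$, and use H\"older's inequality.

\medskip\noindent{\bf 3. Existence and uniqueness.}
Apply Lemma \ref{gcomp} to $(Y^m,Y^{m'})$ and to $(Y^{m'},Y^m)$, with
\[
J_t=\int_0^t\big(|f_0(s)|-m\wedge m'\big)^+ds .
\]
By (F2), $(Y^m-Y^{m'})^*\to0$ in capacity, and hypothesis (iii) of Lemma \ref{limit} holds. That lemma yields a solution. The uniform moment bounds pass to it by Fatou's lemma under each $P$.

If $\zeta$ has all exponential moments, then $e^{Y^*}$, $\int_0^T|Z_t|^2dt$ and $K_T$ have moments of all orders. Membership in $S_G^p$, $H_G^p$ and $L_G^p$ follows by truncation.

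Finally, take two solutions in the stated class. In case (i), both satisfy \eqref{tails} by Lemma \ref{tail}, so (C1) holds. In case (ii), (C2) holds by \eqref{class}. Lemma \ref{gcomp} shows that the components $Y$ agree. Then the martingale parts agree under every $P$, so $Z$ and $K$ agree as well.
\end{proof}

\begin{remark}{\upshape
Part (ii) contains \cite[Theorem 3.9]{HTW}. Condition \eqref{carleman} holds as soon as $\hE[\exp(\varepsilon e^{\mu\zeta})]<\infty$ for some $\varepsilon>0$, because then $\hE[e^{n\mu\zeta}]^{1/n}\le Cn$. By Remark \ref{const}, part (i) applies to every generator satisfying (A1), with $\mu=6\gamma\tilde\sigma^2$.
}\end{remark}

\section{Optimality of the integrability conditions}

In this section $d=1$, $\lambda=0$ and $\alpha=0$. Rescaling $B$ and $Y$, we take $\tilde\sigma=\kappa=\mu=1$ and $G(x)=\frac12(\bar ax^+-x^-)$ with $\bar a\ge1$. When $\bar a=1$, the set $\cP$ consists of the Wiener measure, and \eqref{bsde} is a classical BSDE in the usual spaces.

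The generator $z|z|/2$ satisfies (A1), and (A3) with $\kappa=1$. The next theorem shows that no weaker growth condition on the moments can replace \eqref{carleman}.

\begin{theorem}\label{sharp1}
Let $f(z)=z|z|/2$, and let $(M_n)$ be any positive non-decreasing sequence with $\sum1/M_n<\infty$. There are $\xi\in L_G^1$ and $C>0$, with $\hE[e^{n|\xi|}]^{1/n}\le CM_n$ for all $n$, such that the following holds.
\begin{description}
\item[(i)] If $\bar a=1$, then \eqref{bsde} has a continuum of solutions for which $Y^*$ has exponential moments of all orders and $Z\in\bigcap_pH_G^p$.
\item[(ii)] If $\bar a>1$, then \eqref{bsde} has no solution for which $Y^*$ has exponential moments of all orders.
\end{description}
\end{theorem}

For example, $M_n=n\log^2(n+1)$ gives a terminal value with $\hE[\exp(e^{p|\xi|})]<\infty$ for every $p<1$.

\medskip
\begin{proof}
{\bf 1. A regular sequence.}
Let $r_k=r\min_{j\le k}M_j(k/j)^2$, where $r=8\sum_j1/M_j$. This sequence is non-decreasing. Since $j^2/M_j\le\sum_{i\le j}2i/M_i$,
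\[
\sum_k\frac1{r_k}\le\frac1r\sum_i\frac{2i}{M_i}\sum_{k\ge i}\frac1{k^2}\le\frac12 .
\]
In particular $r_k\ge2$. For all $k$ and $n$ we have $r_k\le rM_n(1\vee k/n)^2\le CM_ne^{k/(2\bar an)}$. Therefore
\begin{equation}\label{mom}
\sum_ke^{-(k-1)/\bar a}r_k^n\le(CM_n)^n,\qquad n\ge1 .
\end{equation}

\medskip\noindent{\bf 2. The terminal value.}
Let $t_0=T/2$, $q_t=(T-t)^{-1}\one_{\{t\ge t_0\}}$, and for $t<T$ put
\[
X_t=\int_0^tq_s\,dB_s-\frac12\int_0^tq_s^2ds,\qquad\Lambda^k_t=e^{X_t-k+1}.
\]
Set $\tau_0=t_0$ and $F_0=\Omega$. On $F_{k-1}$, let $\tau_k$ be the first time after $\tau_{k-1}$ at which $\Lambda^k$ leaves $(1/r_k,e)$. Off $F_{k-1}$, let $\tau_k=\tau_{k-1}$. Put $F_k=F_{k-1}\cap\{\Lambda^k_{\tau_k}=e\}$. Note that $\Lambda^k_{\tau_{k-1}}=1$ on $F_{k-1}$.

Under each $P$ we have $X_t\to-\infty$ as $t\to T$, and $e^{X/\bar a}$ is a supermartingale. Hence $\tau_k<T$ q.s.\ and $c(F_k)\le e^{-k/\bar a}$. So q.s.\ the sequence $\tau_k$ is eventually equal to some $\tau<T$.

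Let $\epsilon_k=(-1)^{k-1}$, $y_0=0$ and $y_k=\epsilon_1+\dots+\epsilon_k\in\{0,1\}$. Define
\[
\xi^0=y_{k-1}-\epsilon_k\log r_k\qquad\text{on }F_{k-1}\setminus F_k .
\]
By \eqref{mom}, $\hE[e^{n|\xi^0|}]^{1/n}\le CM_n$.

We check that $\xi^0\in L_G^1$. By integration by parts, $X$ is a continuous function of $\omega$, locally uniformly on $[0,T)$. Under each $P$, it takes values on both sides of $X_{\tau_i}$ immediately after $\tau_i$. This follows from $a_t\ge1$ and the law of the iterated logarithm after a time change. At a path with this property for all $i\le k$, induction on $i$ shows that $\tau_i$ is continuous and $\one_{F_i}$ is locally constant. Hence the difference of the upper and lower $n$-Lipschitz envelopes of $\one_{F_k}$ decreases to $0$ q.s. By (F1), $\one_{F_k}\in L_G^1$. The series defining $\xi^0$ converges in $L_G^1$.

\medskip\noindent{\bf 3. Explicit solutions.}
Take numbers $\beta_k$ with $|\beta_k|\le2/3$. On $F_{k-1}$ and for $\tau_{k-1}\le t<\tau_k$, put
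\[
\Pi_t=\Lambda^k_t+\beta_k\Big(\Lambda^k_t-\frac1{r_k}\Big),\qquad Y_t=y_{k-1}+\epsilon_k\log\Pi_t,\qquad Z_t=\epsilon_k(1+\beta_k)\frac{\Lambda^k_t}{\Pi_t}\,q_t .
\]
Let $Y=Y_{t_0}$ before $t_0$ and $Y=\xi^0$ from $\tau$ on, with $Z=0$ on both intervals. Note that $1/3\le\Pi/\Lambda^k\le5/3$.

If $a_t=1$ on $[t_0,T]$, then $d\Pi=\Pi|Z|\,dB$ on each interval. Since $Z$ has sign $\epsilon_k$,
\begin{equation}\label{explicit}
dY=-\tfrac12Z|Z|\,dt+Z\,dB .
\end{equation}
If all $\beta_k$ vanish, then $dY=\epsilon_k\,dX$, and \eqref{explicit} holds under every $P\in\cP$.

Whatever the $\beta_k$, the process $Y$ is continuous at $\tau$, since $\Pi=1/r_k$ when $\Lambda^k=1/r_k$. It is continuous at $\tau_k$ on $F_k$ if and only if
\begin{equation}\label{match}
\Big(1+\beta_k\Big(1-\frac1{er_k}\Big)\Big)\Big(1+\beta_{k+1}\Big(1-\frac1{r_{k+1}}\Big)\Big)=1 .
\end{equation}
One solution of \eqref{match} is $\beta_k\equiv0$, and it gives $Y_0=0$. To find others, write
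\[
\beta_k\Big(1-\frac1{r_k}\Big)=\frac1{u_k},\qquad s_k=\frac{1-1/r_k}{1-1/(er_k)}\in\Big(1-\frac1{r_k},\,1\Big).
\]
Then \eqref{match} becomes $u_{k+1}=-1-s_ku_k$. The numbers $v_k=\max(1+u_k,-u_k)$ satisfy $v_{k+1}\ge s_kv_k$, and $\prod_ks_k\ge1-\sum_k1/r_k\ge1/2$. So every initial value $u_1\ge7$ gives $v_k\ge4$, hence $|u_k|\ge3$ and $|\beta_k|\le2/3$ for all $k$. The corresponding process has $Y_0=\log(1+1/u_1)$.

On $F_{k-1}\setminus F_k$ we have $Y^*\le\log r_k+C$. By \eqref{mom}, $Y^*$ has all exponential moments. Next, $|Z|\le5q\one_{[0,\tau]}$. Since $r_k\le Ck^2$, the process $X$ is bounded below by a constant on $[0,\tau]$. When $\bar a=1$, the variable $\int_0^\tau q_t^2dt$ is therefore at most the hitting time of a fixed negative level by a Brownian motion with drift $-1/2$. So it has moments of all orders. This proves (i) with $\xi=\xi^0$.

\medskip\noindent{\bf 4. Non-existence when $\bar a>1$.}
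Let $Y'$ and $Y''$ be the processes of Step 3 for $\beta_k\equiv0$ and for $u_1=7$, respectively. Put $\xi_j=Y'_{\tau_j}$ for even $j$ and $\xi_j=Y''_{\tau_j}$ for odd $j$. Then $\xi_j=\xi^0$ off $F_j$, and on $F_j$ it is a constant of modulus at most $2$. In particular, $\xi_j$ is a bounded element of $L_G^1$.

Let $a^j=1+(\bar a-1)/j$. Choose continuous functions $\chi_j:\mathbb R\to[0,1]$ with disjoint supports and $\chi_j(a^jt_0)=1$. Set
\[
\xi=\xi^0+\sum_{j\ge1}\chi_j(\langle B\rangle_{t_0})(\xi_j-\xi^0).
\]
The series converges in $L_G^1$, because $\hE[|\xi_j-\xi^0|]\le Cc(F_j)^{1/2}$. Also $|\xi|\le|\xi^0|+2$, which gives the moment bound.

Suppose that $(Y,Z,K)$ is a solution and that $Y^*$ has all exponential moments. Let $P_j\in\cP$ be the Gaussian law with $a_t=a^j$ before $t_0$ and $a_t=1$ afterwards. Under every measure in $\cP(t_0,P_j)$ we have $\xi=\xi_j$. By \eqref{sup} and Remark \ref{local}, $Y$ is bounded on $[t_0,T]$, uniformly over these measures. The stopped processes $Y'_{\cdot\wedge\tau_j}$ and $Y''_{\cdot\wedge\tau_j}$ are bounded too.

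For even $j$, apply Lemma \ref{gcomp} and Remark \ref{local} to the pair $(Y,Y'_{\cdot\wedge\tau_j})$. This gives $Y_{t_0}\le0$ $P_j$-a.s. For odd $j$, apply Lemma \ref{comp} under $P_j$ to the pair $(Y''_{\cdot\wedge\tau_j},Y)$, with $\rho=t_0$ and $I=0$. This gives $Y_{t_0}\ge\log(8/7)$ $P_j$-a.s. So $E^{P_j}[Y_{t_0}]$ does not converge. But $P_j$ converges weakly and $Y_{t_0}\in L_G^1$, which contradicts (F1).
\end{proof}

We turn to convex generators. It is classical that existence can fail for $p_+<1$. Indeed, let $\bar a=1$, $f=z^2/2$ and $\xi=B_T^2/(2T)$. Then $E[e^{p\xi}]$ is finite exactly when $p<1$, whereas $e^Y$ would be a supermartingale.

At $p_+=1$, Delbaen, Hu and Richou \cite{DHR15} prove uniqueness among solutions with $Y$ and $e^Y$ of class (D), provided $f$ is strongly convex. (We have translated their signs to ours.) The next theorem shows that convexity alone is not enough.

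\begin{theorem}\label{sharp2}
Let $\bar a=1$ and $f(z)=\max\{qz-q^2/2:\ q=0,1,2,4,8,\dots\}$. This generator is convex and satisfies (A1) and $0\le f(z)\le z^2/2$. There is $\xi\ge-4$ with $E[e^\xi]=1$ for which \eqref{bsde} has two distinct solutions, each with $Y\ge-4$ and $e^Y$ of class (D).
\end{theorem}

\begin{proof}
Since $qz-q^2/2=z^2/2-(q-z)^2/2$, the maximum is attained at an admissible $q$ nearest to $z$. Hence $|f'(z)|\le2|z|$ a.e. For $q=2^k$ with $k\ge1$, we get $f(q)=q^2/2$ and $f(3q/4)=q^2/4$.

Let $q_t=2^k$ when $2^{-k}<1-t/T\le2^{1-k}$. Put $W_t=\int_0^tq\,dB$ and $s_t=\int_0^tq_u^2du$, so that $s_t\to\infty$ as $t\to T$. Let $\tau<T$ be the first time at which $W=s-4$. Then $s_\tau$ is the hitting time of $-4$ by a Brownian motion with drift $-1$, so $E[e^{s_\tau/2}]=e^4$. Define
\[
Y_t=\big(W-\tfrac12s\big)_{t\wedge\tau},\quad Z=q\one_{[0,\tau]},\qquad Y'_t=\big(\tfrac34W-\tfrac14s\big)_{t\wedge\tau}-1,\quad Z'=\tfrac34Z .
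\]
Both pairs solve \eqref{bsde} with $\xi=s_\tau/2-4$, and $Y_0\ne Y'_0$. Since $W\ge s-4$ up to time $\tau$, we have $-4\le Y'\le Y$. Finally, $e^Y$ is a positive local martingale with $E[e^{Y_T}]=1=e^{Y_0}$. It is thus uniformly integrable, and both $e^Y$ and $e^{Y'}$ are of class (D).
\end{proof}

For concave generators, \eqref{class} asks for a large exponential moment on one side only. The two-sided condition in Theorem \ref{main} is used to integrate $|Z|^2$ and $K$. For nonlinear $G$ it cannot be avoided.

\begin{theorem}\label{sharp3}
Let $\bar a>1$ and $f(z)=-z^2/2$, and let $p_\pm>0$ satisfy $1/p_++1/p_->1$. There is $\xi\in L_G^1$ with $\hE[e^{p_+\xi^+}+e^{p_-\xi^-}]<\infty$ for which \eqref{bsde} has no solution satisfying \eqref{class}.
\end{theorem}

\begin{proof}
Let $t_0=T/2$. Let $P\in\cP$ be the Gaussian law with $a_t=\bar a$ before $t_0$ and $a_t=1$ afterwards.

\medskip\noindent{\bf 1. Bounded solutions with large $Z$.}
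Given $R_\pm\ge1$, let $\phi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[-R_-,R_++1]$, and equal to $0$ outside $[-R_--1,R_++2]$. For $n,\nu>0$, consider on $[t_0,T]$ the forward equation with $Y_{t_0}=0$ and
\begin{gather*}
dY=\tfrac12Z^2dt+Z\,dB+dK,\\
Z=\sqrt n\,\phi(Y),\qquad dK=\frac\nu{\bar a-1}Z^2(Y-R_+)^+\big(d\langle B\rangle-\bar a\,dt\big).
\end{gather*}
This is a $G$-SDE with Lipschitz coefficients, and $K$ is a non-increasing $G$-martingale \cite{Peng}. So $(Y,Z,K)$ solves \eqref{bsde} on $[t_0,T]$ with terminal value $Y_T$, and $-R_--1\le Y\le R_++2$.

Under $P$ and on the time scale $n(t-t_0)$, the process $Y$ is a diffusion with unit variance until it leaves $(-R_-,R_++1)$. Its scale function satisfies $s'(y)=\exp\{-y+\nu((y-R_+)^+)^2\}$. By the Green function formula, the mean exit time is at least
\[
\int_{R_+-1}^{R_+}\frac{(s(0)-s(-R_-))\,(s(R_++1)-s(y))}{s(R_++1)-s(-R_-)}\,\frac{2\,dy}{s'(y)} .
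\]
As $\nu\to\infty$ this tends to $2(e^{R_-}-1)(1-e^{-1})e^{R_+}$, which exceeds $\frac12e^{R_++R_-}$. Choosing first $\nu$ and then $n$ large, we get
\[
E^P\Big[\int_{t_0}^TZ_t^2dt\Big]\ge\tfrac12e^{R_++R_-}.
\]

\medskip\noindent{\bf 2. The terminal value.}
Fix $\theta<1$ with $\theta':=\theta(1/p_++1/p_-)>1$, and put $\ell_j=j^2/(2\bar at_0)$. For large $j$, let $(Y^j,Z^j,K^j)$ be given by Step 1 with $R_\pm=\theta\ell_j/p_\pm$. Let $\chi_j:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[j+\frac13,j+\frac23]$, and equal to $0$ outside $[j,j+1]$. Set
\[
\xi=\sum_j\chi_j(B_{t_0})Y^j_T .
\]
Since $c(B_{t_0}\ge j)\le e^{-\ell_j}$, the series converges in $L_G^1$, and $\hE[e^{p_\pm\xi^\pm}]\le1+C\sum_je^{(\theta-1)\ell_j}<\infty$.

Suppose that $(Y,Z,K)$ is a solution satisfying \eqref{class}. Let $F_j=\{\chi_j(B_{t_0})=1\}$. Since $f(0)=0$, Lemma \ref{gcomp} applies on $[t_0,T]$ to $\one_{F_j}Y$ and $\one_{F_j}Y^j$, in both orders. So $Y=Y^j$, and hence $Z=Z^j$, on $[t_0,T]\times F_j$. Under $P$, the process $Z^j$ is independent of $F_j$, and $P(F_j)\ge e^{-\ell_j-Cj}$. Therefore
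\[
E^P\Big[\int_0^TZ_t^2dt\Big]\ge\tfrac12e^{(\theta'-1)\ell_j-Cj}\longrightarrow\infty,
\]
which contradicts $Z\in H_G^2$.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{paste}]
Let $P_1,P_2\in\cP(t,P)$ and $F\in\cF_t$. By (F3), the integral of $X\in L_{ip}(\Omega)$ with respect to $P_1(\cdot\cap F)+P_2(\cdot\cap F^c)$ is at most $E^P[\hE_t[X]]\le\hE[X]$. So this measure belongs to $\cP(t,P)$.

Consequently, the variables $E^{\bar P}[K_t-K_T\mid\cF_t]$, $\bar P\in\cP(t,P)$, form a downward directed family. Its essential infimum is $0$ by (F3). Hence $\inf_{\bar P\in\cP(t,P)}E^{\bar P}[K_t-K_T]=0$.

Let $t_1,\dots,t_m$ be the values of $\rho$, and put $P^0=P$. Given $P^{j-1}$, choose $\bar P\in\cP(t_j,P^{j-1})$ with $E^{\bar P}[K_{t_j}-K_T]\le\eta/m$, and set
\[
P^j=\bar P(\cdot\cap\{\rho=t_j\})+P^{j-1}(\cdot\cap\{\rho\ne t_j\}).
\]
This step changes the measure neither on $\cF_\rho$ nor outside $\{\rho=t_j\}$. Thus $P'=P^m$ has the required properties.
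\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
Put $\varphi=f(t,y,\cdot)-f(t,y,0)$ and $\hat z=z^1-z^2$. Let $\eta=|\hat z|^2/\ell^2$ if $\hat z\ne0$, and $\eta=1$ otherwise. Let $\varphi_\eta$ be the convolution of $\varphi$ with a standard mollifier supported in the ball of radius $\eta\le1$. Define
\[
b_0=\int_0^1\nabla\varphi_\eta(z^2+s\hat z)\,ds .
\]
This is an average of vectors $\nabla\varphi(z)$, over points $z$ at which the inequality in (A3) holds, $|z|\le\ell$ and $|z-\bar z|\le1+|\hat z|$. For such $z$, \eqref{lip} gives $|\nabla\varphi(z)|\le C\ell$ and
\begin{align*}
\Big|\langle\nabla\varphi(z),\bar z\rangle-\frac{\varphi(z^1)+\varphi(z^2)}2\Big|&\le|\langle\nabla\varphi(z),z\rangle-\varphi(z)|+C\ell(1+|\hat z|)\\
&\le\frac\kappa2|\bar z|^2+C\ell(1+|\hat z|).
\end{align*}
So $b_0$ satisfies both inequalities of the lemma. If $\hat z=0$, take $b=b_0$.

Otherwise, $\langle b_0,\hat z\rangle=\varphi_\eta(z^1)-\varphi_\eta(z^2)$ and $|\varphi_\eta(z^i)-\varphi(z^i)|\le C\ell\eta\le C|\hat z|^2$. Hence
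\[
b=b_0+\frac{\varphi(z^1)-\varphi(z^2)-\langle b_0,\hat z\rangle}{|\hat z|^2}\,\hat z
\]
satisfies the identity. Since $|b-b_0|\le C|\hat z|$, the inequalities are preserved. Measurability is clear from the formulas.
\end{proof}

\end{document}
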